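\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm{(\arabic{enumi})}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{{\mathbb C}P}

\begin{document}
\title[Homological rigidity of Lagrangian submanifolds of $\CP^n$]
{A short proof of the homological rigidity of Lagrangian submanifolds
of $\CP^n$ with $3$-torsion first homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iriyeh's theorem on the $\Z_2$-cohomology of
Lagrangian submanifolds $L \subset \CP^n$ with $3H_1(L;\Z)=0$.
All dimensions are treated at once, by factoring the Poincar\'e polynomial of $L$.
The only input from Floer theory is that Oh's complex of a monotone Lagrangian
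submanifold of $\C^{n+1}$ is acyclic.
In particular, we do not use the Floer cohomology of $L$, the Floer-Gysin sequence
or any quantum product.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Lagrangian submanifold of a symplectic manifold $(M,\omega)$ is a half-dimensional
submanifold on which $\omega$ restricts to zero.
Ours are always closed, connected, embedded and of positive dimension.
Only two kinds of ambient space occur.
One is $\C^k$ with the form $\omega_0=d\lambda$, where
$\lambda=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$.
The other is $\CP^n$ with the Fubini-Study form $\omega_{\rm FS}$.
We scale it so that its pull-back by the Hopf map $p:S^{2n+1}\to\CP^n$ is the
restriction of $\omega_0$ to the unit sphere. A line then has area $\pi$.

A small first homology group can determine the whole $\Z_2$-cohomology of a
Lagrangian submanifold of $\CP^n$.
Our aim is to show that, in the $3$-torsion case, this follows from the most basic
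form of Floer theory and a little classical topology.

We first fix terminology.
The Maslov index and the symplectic area of discs with boundary on a Lagrangian
submanifold $L$ give homomorphisms
$$
I_{\mu,L}:\pi_2(M,L)\to\Z, \qquad I_\omega:\pi_2(M,L)\to\R.
$$
We call $L$ {\it monotone} if $I_\omega$ is a positive multiple of $I_{\mu,L}$.
When the image of $I_{\mu,L}$ is $N_L\Z$ with $N_L>0$, we call $N_L$ the
{\it minimal Maslov number}.
For a closed manifold $X$ we put
$$
b_i(X)=\dim H^i(X;\Z_2), \qquad P_X(t)=\sum_i b_i(X)\,t^i,
$$
so that its Euler characteristic is $\chi(X)=P_X(-1)$.
We write $\wedge_2(x_i,x_j)$ for the exterior algebra over $\Z_2$ on generators of
degrees $i$ and $j$.

\subsection{Homological rigidity in $\CP^n$}

The subject began with the following result of P.~Seidel, which P.~Biran reproved and
refined.

\begin{thm}[Seidel \cite{Seidel00}; Biran \cite{Biran06}, Theorem A]
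A Lagrangian submanifold $L\subset\CP^n$ with $2H_1(L;\Z)=0$ has the same
$\Z_2$-Betti numbers as $\R P^n$.
\end{thm}

H.~Iriyeh found its counterpart for the prime $3$.

\begin{thm}[Iriyeh \cite{Iriyeh}, Theorem 6] \label{thm:Iriyeh}
Suppose that a Lagrangian submanifold $L\subset\CP^n$ satisfies $3H_1(L;\Z)=0$.
Then $L$ is monotone and orientable, $3\,|\,n+1$, $n\geq5$ and $\chi(L)=0$.
In addition, $H^*(L;\Z_2)$ is isomorphic to the $\Z_2$-cohomology of
\begin{enumerate}
\item $SU(3)/(SO(3)\Z_3)$ as a graded vector space, if $n=5$;
\item $SU(3)/\Z_3$ as a graded algebra, if $n=8$;
\item $E_6/(F_4\Z_3)$ as a graded algebra, if $n=26$ and $H^i(L;\Z_2)=0$ for $i=2,3,4$.
\end{enumerate}
\end{thm}

We prove it in the following uniform version.

\begin{thm} \label{thm:main}
Suppose that a Lagrangian submanifold $L\subset\CP^n$ satisfies $3H_1(L;\Z)=0$, and
put $b_i=b_i(L)$.
Then $L$ is monotone and orientable, $\chi(L)=0$, and $n+1=3m$ for an integer $m\geq2$.
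In addition:
\begin{enumerate}
\item We have $b_i=b_{m-i}$ for $0\leq i\leq m$, and
$$
P_L(t)=(1+t^{2m-1})(b_0+b_1t+\cdots+b_mt^m).
$$
\item If $b_i=0$ for $2\leq i\leq m/2$, then
$H^*(L;\Z_2)\cong\wedge_2(x_m,x_{2m-1})$ as graded algebras.
\end{enumerate}
\end{thm}

\begin{rem} \rm
The dimensions $n=5,8,26$ correspond to $m=2,3,9$, and the three model spaces have
cohomology $\wedge_2(x_m,x_{2m-1})$ (see Section 2).
The hypothesis of (2) is empty for $m=2,3$, and for $m=9$ it reads $b_2=b_3=b_4=0$.
Thus Theorem \ref{thm:main} contains Theorem \ref{thm:Iriyeh}, and it gives an
isomorphism of algebras for $n=5$ as well.
\end{rem}

\subsection{Relation to earlier proofs}

The proof in \cite{Iriyeh} has two branches.
For $n=5$ it uses the Lagrangian circle bundle $\Gamma_L\subset\C^{n+1}$ of Biran and
Cieliebak \cite{BC01}, \cite{Biran06}, together with Oh's spectral sequence
\cite{Oh96}, the Gysin sequence and Gromov's theorem on exact Lagrangian submanifolds.
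For $n=8,26$, and for the equality $\chi(L)=0$, it first shows that $HF(L,L)=0$.
That step rests on the Floer-Gysin sequence of Biran and Khanevsky \cite{BK13}, which is
constructed by neck stretching.
The ring structure is then obtained from Buhovsky's quantum product on the spectral
sequence \cite{Buhovsky10}.

The shortest later route we know to $HF(L,L)=0$ is a lemma of Konstantinov and Smith
\cite[Section 3.3]{KS21}.
It uses the quantum cohomology ring of $\CP^n$, its action on $HF(L,L)$, and a
comparison of this action with the classical restriction map.
Combined with \cite[Proposition 18]{Iriyeh}, it also yields the formula in
Theorem \ref{thm:main}\,(1).
So what we offer as new is the proof.

Both routes need Oh's Floer complex and further holomorphic curve theory built on it.
We need only the complex.
The key observation is that $\chi(L)=0$ has an elementary proof, so that it can be used
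as an input.
The circle bundle shows that $P_L$ vanishes at every root of $1+t^{2m-1}$ except
possibly $-1$, and $\chi(L)=0$ supplies exactly that root.
The rest, including the ring structure, is Poincar\'e duality.

The passage to $\Gamma_L$ is the strategy of \cite{BC01} and \cite{Biran06}, and we
deduce monotonicity from torsion as in \cite{Iriyeh}.
Roots of unity were used by Smith \cite[Section 4]{Smith21} to study the periodicity of
Floer cohomology.

\subsection{Organization of the paper}

Section 2 records the cohomology rings of the model spaces.
In Section 3 we state the one result we take from Floer theory and express it in terms of
Poincar\'e polynomials.
Theorem \ref{thm:main} is proved in Section 4.
Section 5 comments on the role of the Euler characteristic.

\section{Model Lagrangian submanifolds}

The spaces in Theorem \ref{thm:Iriyeh}, which do occur as Lagrangian submanifolds
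\cite{AO03}, are the quotients $X_m/\Z_3$ of
$$
X_2=SU(3)/SO(3), \qquad X_3=SU(3), \qquad X_9=E_6/F_4
$$
by the free action of the centre of $SU(3)$ or $E_6$.
Classically $H^*(X_m;\Z_2)\cong\wedge_2(x_m,x_{2m-1})$
(see \cite{Borel54}, \cite{Araki61}, \cite{MT91}).
The centre has odd order, and it acts trivially on cohomology because it lies in a
connected group.
Hence the transfer shows that pull-back is an isomorphism of graded algebras
$$
H^*(X_m/\Z_3;\Z_2)\cong H^*(X_m;\Z_2)\cong\wedge_2(x_m,x_{2m-1}).
$$

\section{Floer cohomology and the Poincar\'e polynomial}

We use the following standard theorem of Y.-G.~Oh.

\begin{thm}[Oh \cite{Oh93}, \cite{Oh96}; see also \cite{Biran06}, Section 5]
\label{thm:Oh}
Let $K\subset\C^k$ be a monotone Lagrangian submanifold with $N=N_K\geq3$.
Then there are a Morse cochain complex $(C=\bigoplus_{q=0}^kC^q,\partial_0)$ of $K$ over
$\Z_2$ and linear maps $\partial_j:C^*\to C^{*+1-jN}$, $j\geq1$, such that
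$d=\partial_0+\partial_1+\partial_2+\cdots$ satisfies $\ker d=\operatorname{im}d$.
\end{thm}

Here $(C,d)$ is the Floer complex.
Its cohomology $HF(K,K)$ is zero because a translation moves $K$ off itself.
The next statement is the simplest case of Oh's spectral sequence, and we check it by
hand.

\begin{pro} \label{pro:divide}
In the situation of Theorem \ref{thm:Oh}, if $2N>k+1$, then $1+t^{N-1}$ divides $P_K(t)$.
\end{pro}

\noindent
{\bf Proof.} \
Since $2N-1>k$, we have $d=\partial_0+\partial_1$ for degree reasons.
By $d^2=0$, the map $\partial_1$ induces an endomorphism $\delta$ of $H^*(K;\Z_2)$ of
degree $1-N$ with $\delta^2=0$.

We claim that $\ker\delta=\operatorname{im}\delta$.
Let $x\in C^q$, $0\leq q\leq k$, satisfy $\partial_0x=0$ and $\partial_1x=\partial_0y$
with $y\in C^{q-N}$.
As $\partial_1y\in C^{q+1-2N}=0$, we have $d(x+y)=0$.
So $x+y=d\sum_iz_i$ for some $z_i\in C^i$.
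As $C^{q+2N-1}=0$, the parts of this equation of degrees $q+N$ and $q$ are
$$
0=\partial_0z_{q+N-1}, \qquad x=\partial_0z_{q-1}+\partial_1z_{q+N-1}.
$$
Thus $[x]=\delta[z_{q+N-1}]$, as claimed.

Let $r_q$ be the dimension of $\ker\delta$ in degree $q$.
The claim gives $b_q(K)=r_q+r_{q+1-N}$, that is, $P_K(t)=(1+t^{N-1})\sum_qr_qt^q$.
\hfill\qed

\section{Homological rigidity in the $3$-torsion case}

In this section $L\subset\CP^n$ is a Lagrangian submanifold with $3H_1(L;\Z)=0$.
We begin with two lemmas, neither of which involves holomorphic curves.

\begin{lem} \label{lem:L}
The submanifold $L$ is monotone and orientable, $b_1(L)=0$, $\chi(L)=0$ and $n\geq3$.
\end{lem}

\noindent
{\bf Proof.} \
Area and Maslov index are defined on $H_2(\CP^n,L;\Z)$, and on a line they take the
values $\pi$ and $2(n+1)$.
For any $A\in H_2(\CP^n,L;\Z)$ the class $3A$ has zero boundary, so it is a multiple of
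the class of a line.
Hence $L$ is monotone.
Next, $H^1(L;\Z_2)=\operatorname{Hom}(H_1(L;\Z),\Z_2)=0$, so $L$ is orientable.

The space $H^n(\CP^n;\R)$ is zero or is spanned by $[\omega_{\rm FS}]^{n/2}$, which
vanishes on $L$.
So $[L]=0$ in $H_n(\CP^n;\R)$.
The complex structure identifies the normal bundle of $L$ with $TL$, and therefore
$$
\chi(L)=\pm[L]\cdot[L]=0.
$$
If $n\leq2$, then $L$ would thus be a circle or a torus, contrary to $3H_1(L;\Z)=0$.
\hfill\qed

\smallskip

Put $\Gamma=p^{-1}(L)\subset S^{2n+1}$.
It is a circle bundle over $L$, and it is Lagrangian in $\C^{n+1}$ because
$\omega_0|_{S^{2n+1}}=p^*\omega_{\rm FS}$.

\begin{lem} \label{lem:Gamma}
The submanifold $\Gamma$ is monotone, $N_\Gamma$ equals $2(n+1)/3$ or $2(n+1)$, and
$P_\Gamma(t)=(1+t)P_L(t)$.
\end{lem}

\noindent
{\bf Proof.} \
Since $\C^{n+1}$ is contractible, area and Maslov index can be regarded as homomorphisms
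$I_\omega$ and $I_\mu$ on $H_1(\Gamma;\Z)$.
Let $f$ be the class of a fibre $\theta\mapsto e^{i\theta}z$, $0\leq\theta\leq2\pi$.
It bounds a unit disc in a complex line, so $I_\omega(f)=\pi$.
In particular $f$ has infinite order.
The tangent spaces of $\Gamma$ along the fibre are $e^{i\theta}T_z\Gamma$, and
$\det(e^{i\theta}\,\mathrm{Id})^2=e^{2(n+1)i\theta}$, so $I_\mu(f)=2(n+1)$.

Abelianizing the exact sequence $\pi_1(S^1)\to\pi_1(\Gamma)\to\pi_1(L)\to1$ gives
$H_1(\Gamma;\Z)/\Z f\cong H_1(L;\Z)$.
Hence the equation $3\gamma=a(\gamma)f$ defines a homomorphism
$a:H_1(\Gamma;\Z)\to\Z$, and
$$
a(f)=3, \qquad I_\omega=\frac{\pi}{3}\,a, \qquad I_\mu=\frac{2(n+1)}{3}\,a.
$$
The image of $a$ is $\Z$ or $3\Z$, which proves the first two assertions.
Since $a(f)$ is odd, the classes $1$ and $a \bmod 2$ in $H^*(\Gamma;\Z_2)$ restrict to a
basis of the cohomology of each fibre.
The Leray-Hirsch theorem gives the last assertion.
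\hfill\qed

\smallskip

\noindent
{\bf Proof of Theorem \ref{thm:main}.} \
Put $N=N_\Gamma$.
Since $n\geq3$ and $N\geq2(n+1)/3$, we have $N\geq3$ and $2N>n+2$.
So Proposition \ref{pro:divide} applies to $\Gamma\subset\C^{n+1}$, and
\begin{equation} \label{eq:divide}
1+t^{N-1} \quad\text{divides}\quad (1+t)P_L(t).
\end{equation}
Comparing degrees gives $N\leq n+2$, which excludes $N=2(n+1)$.
Hence $3N=2(n+1)$, that is, $n+1=3m$ and $N=2m$ for an integer $m$, and $m\geq2$ because
$n\geq3$.
With Lemma \ref{lem:L}, this proves everything except (1) and (2).

\smallskip

(1) By (\ref{eq:divide}), every complex root of $1+t^{2m-1}$ other than $-1$ is a root of
$P_L$.
So is $-1$, because $P_L(-1)=\chi(L)=0$.
The roots of $1+t^{2m-1}$ are simple, and therefore
$$
P_L(t)=R(t)+t^{2m-1}R(t)
$$
for a polynomial $R$ of degree $n-(2m-1)=m$.
As $m<2m-1$, the two summands have no degree in common.
Thus $R(t)=b_0+\cdots+b_mt^m$, and $b_i=b_{i+2m-1}$ for $0\leq i\leq m$.
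Poincar\'e duality gives $b_{i+2m-1}=b_{m-i}$.

\smallskip

(2) We know that $b_0=1$ and $b_1=0$.
The hypothesis and the symmetry $b_i=b_{m-i}$ then force $R(t)=1+t^m$, so
$$
P_L(t)=1+t^m+t^{2m-1}+t^{3m-1}.
$$
Let $x_m$ and $x_{2m-1}$ be the nonzero classes of degrees $m$ and $2m-1$.
By Poincar\'e duality their product generates $H^{3m-1}(L;\Z_2)$.
Their squares vanish for degree reasons, since $2m-1<2m<3m-1<4m-2$.
Hence $H^*(L;\Z_2)\cong\wedge_2(x_m,x_{2m-1})$.
\hfill\qed

\section{Concluding remarks}

The equality $\chi(L)=0$ cannot be left out of the argument.
For $n=8$, the Poincar\'e polynomial $P(t)=1+t^2+t^4+t^6+t^8$ of $\CP^4$ obeys
Poincar\'e duality and has no linear term.
It also satisfies (\ref{eq:divide}) with $N=6$, because
$$
(1+t)P(t)=(1+t^5)(1+t+t^2+t^3+t^4).
$$
So the Betti numbers of the circle bundle alone do not exclude it.
In \cite{Iriyeh} it is excluded by the vanishing of $HF(L,L)$.
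Here it is excluded because $P(-1)=5$, whereas $L$ has self-intersection number zero.

\end{document}
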